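# Almost sure behavior of the maximum of branching random walk in time-inhomogeneous random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a branching random walk whose reproduction laws form an i.i.d. sequence indexed by the generation. Mallein and Miłoś found the logarithmic correction of its maximum $M_n$ in probability, and expected that their result fails almost surely. We determine the almost sure behavior, for general point processes with uniformly bounded exponential moments. In almost every environment, the logarithmic coefficient of the quenched median has a whole interval of limit points. We identify this interval, and the power law for the number of times at which each value occurs. One endpoint is universal and the other is not. We also find the almost sure upper and lower limits of $M_n$ itself, and the almost sure delay of Fisher–KPP fronts with a time-random growth rate. Finally, we show that Kriechbaum's tightness theorem has no almost sure quenched version.

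## 1 Introduction

### 1.1 Model definition and main results

Under $\mathbb P$, let $\mathcal L=(\mathcal L_k)_{k\ge1}$ be an i.i.d. sequence of laws of finite point processes on $\mathbb R$. Generation $0$ consists of one particle at the origin. Every particle of generation $k-1$ has children whose displacements form an independent copy of a point process $\Pi_k$ of law $\mathcal L_k$. We write $|u|$ for the generation of a particle, $V(u)$ for its position, and $M_n:=\max_{|u|=n}V(u)$. The quenched law is $\mathbb P_{\mathcal L}$. Set
$$\nu_k:=|\Pi_k|,\qquad \kappa_k(\vartheta):=\log\mathbb E_{\mathcal L}\sum_{x\in\Pi_k}e^{\vartheta x},\qquad \eta_k(\vartheta):=\kappa_k(\vartheta)-\vartheta\kappa_k'(\vartheta).$$
We assume that there are constants $\delta,\bar\vartheta>0$ such that $\mathbb P$-a.s.

* **(A1)** $\nu_1\ge1$, $\ \mathbb P_{\mathcal L}[\nu_1\ge2]\ge\delta$ and $\mathbb E_{\mathcal L}e^{\delta\nu_1}\le1/\delta$;
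* **(A2)** $\kappa_1\le1/\delta$ on $[-\delta,\bar\vartheta+\delta]$, $\ \kappa_1''\ge\delta$ on $[0,\bar\vartheta]$, and $\eta_1(\bar\vartheta)<0$.

Then $\mathbb E\eta_1$ has a unique zero $\theta\in(0,\bar\vartheta)$. We also assume that disorder is present:

* **(A3)** $\operatorname{Var}\eta_1(\theta)>0$.

**Definition 1.1.** Set
$$\sigma^2:=\theta^2\,\mathbb E\kappa_1''(\theta),\qquad\beta^2:=\operatorname{Var}\eta_1(\theta)/\sigma^2,\qquad K_n:=\sum_{k\le n}\kappa_k(\theta).$$
Let $\operatorname{med}_n$ be a quenched median of $M_n$, and let
$$R_n:=(K_n-\theta\operatorname{med}_n)/\log n .$$
Define $\widehat R_n$ in the same way for the reversed environment $(\mathcal L_n,\dots,\mathcal L_1)$.

For a standard Brownian motion $B$, a compact set $I$ and a continuous function $w$, define the *barrier cost*
$$Y_I(w):=-\log P[B_t\ge w(t)\text{ for all }t\in I].$$
Let $W$ be a second Brownian motion, and set $Y_T:=Y_{[1,e^T]}(\beta W)$, which is a function of $W$. By [17], $Y_{[0,t]}(\beta W-1)/\log t$ converges a.s. to a constant $\gamma=\gamma(\beta)>1/2$. By [18], $R_n\to\frac12+2\gamma$ in probability. Our results involve the large deviations of $Y_T$.

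**Proposition 1.2.** There is a convex function $J:(0,\infty)\to[0,\infty)$, depending only on $\beta$, such that
$$P[Y_T\ge xT]=e^{-J(x)T+o(T)}\ \ (x>\gamma),\qquad P[Y_T\le xT]=e^{-J(x)T+o(T)}\ \ (0<x<\gamma).$$
It vanishes exactly at $\gamma$, and satisfies $J(0+)=\infty$ and $J(1/2)\le1/2$.

**Definition 1.3.** Set $f_k(\vartheta):=\kappa_k(\theta)-\frac\theta\vartheta\kappa_k(\vartheta)$ and
$$q:=\sup\{p\ge0:\ \mathbb Ee^{pf_1(\vartheta)}\le1\text{ for all }\vartheta\in[\theta,\bar\vartheta]\}.$$
Define $\widehat q$ likewise, with $\vartheta\in(0,\theta]$. Both numbers lie in $(0,\beta^{-2}]$, see Lemma 4.7. Set
$$\mathcal I_q(x):=\inf_{0<y\le x}\{J(y)+q(x-y)\},\qquad[\gamma_-,\gamma_+(q)]:=\{x>0:\mathcal I_q(x)\le1\}.$$

The function $\mathcal I_q$ is convex, vanishes only at $\gamma$, and equals $J$ on $(0,\gamma]$. Hence $\gamma_-$ depends only on $\beta$, and
$$0<\gamma_-<\tfrac12<\gamma<\gamma+1/q\le\gamma_+(q)<\infty .$$

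**Theorem 1.4.** For $\mathbb P$-a.e. environment the following holds.

(a) The set of limit points of $(R_n)$ is the interval $\frac12+\gamma+[\gamma_-,\gamma_+(q)]$.

(b) For every open interval $U\subset(0,\infty)$ with $\inf_U\mathcal I_q<1$,
$$\#\{k\le n:\ R_k-\tfrac12-\gamma\in U\}=n^{1-\inf_U\mathcal I_q+o(1)}.$$

Both statements also hold for $\widehat R_n$, with $\widehat q$ in place of $q$.

**Theorem 1.5.** For $\mathbb P$-a.e. environment, $\mathbb P_{\mathcal L}$-a.s.,
$$\limsup_{n\to\infty}\frac{\theta M_n-K_n}{\log n}=-\gamma,\qquad\liminf_{n\to\infty}\frac{\theta M_n-K_n}{\log n}=-\Big(\frac12+\gamma+\gamma_+(q)\Big).$$

The two corollaries below concern the case $\kappa_k(\vartheta)=a_k+\vartheta^2/2$. Let $a:=\mathbb Ea_1$, and let $\Lambda^*$ be the Cramér rate function of $a_1$. Then $\theta=\sqrt{2a}$, $\beta^2=\operatorname{Var}(a_1)/(2a)$, and
$$q=\inf_{b>a}\frac{\Lambda^*(b)}{(\sqrt b-\sqrt a)^2},\qquad\widehat q=\inf_{0<b<a}\frac{\Lambda^*(b)}{(\sqrt b-\sqrt a)^2}.\tag{1.1}$$

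**Corollary 1.6.** Let $(a_k)$ be i.i.d., non-constant, with values in a compact subset of $(0,\infty)$. Let $u$ be the bounded solution of
$$\partial_tu=\tfrac12\partial_x^2u+a_{\lceil t\rceil}u(1-u),\qquad u(0,x)=\mathbf 1_{x<0},$$
and let $u(n,x_n)=1/2$. Almost surely, the set of limit points of $\big(\sum_{k\le n}(a_k+a)-\sqrt{2a}\,x_n\big)/\log n$ is $\frac12+\gamma+[\gamma_-,\gamma_+(\widehat q)]$. The counting formula of Theorem 1.4(b) holds with $\widehat q$.

In Kriechbaum's model [15], all particles of generation $k-1$ have the same number $e^{a_k}\ge2$ of children, and the steps are independent and standard normal. He proves annealed tightness of $M_n-m_n$ for $m_n=(K_n+\log p_n)/\theta$, where $p_n$ is a quenched barrier probability. He asks about annealed or quenched convergence of $M_n-m_n$. In the almost sure sense, quenched convergence fails.

**Corollary 1.7.** In that model, let $a_1$ be bounded and non-constant. There is $c>0$ such that, for $\mathbb P$-a.e. environment, $\mathbb P_{\mathcal L}[M_n-m_n\ge c\log n]\to1$ along a subsequence. In particular, $(M_n-m_n)$ is not tight under $\mathbb P_{\mathcal L}$.

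**Remark 1.8.** (a) The constant $\gamma_+(q)$ is not a function of $\beta$. Take branching Brownian motion with rates $a_k$, keep the mean and variance of $a_1$ fixed, and put mass $b^{-3}$ on a large value $b$. By (1.1), $q\to0$ as $b\to\infty$, and so $\gamma_+(q)\to\infty$.

(b) Like $\gamma$, the function $J$ is defined by a Brownian limit, and we have no closed formula for it. Our assumptions are uniform in the environment and thus stronger than those of [18]. We do not address convergence in distribution.

### 1.2 Literature

In a constant environment, the correction $\frac32\log n$ is due to Addario-Berry and Reed [1] and Hu and Shi [12], and convergence in law is due to Aïdékon [2]. Hu and Shi also proved that the two limits in Theorem 1.5 are then $-\frac12$ and $-\frac32$. In that setting the median has no oscillations of order $\log n$.

The model in random environment was introduced in [3], and its speed was found in [13]. The closest earlier work is by Mallein and Miłoś [18]. They write that their theorem most likely cannot be made almost sure, and they expect fluctuations of the quenched median on the scale $\log n$. They attribute these to favorable and unfavorable stretches of the environment seen backwards from time $n$. For the Brownian barrier problem they state non-optimal bounds, without detailed proof. Theorem 1.4 confirms this picture and gives the exact constants.

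Tightness is studied in [15] and, around the median, in [9]. The derivative martingale is treated in [10], and lower deviations in [11]. See [20] for fronts of time-dependent KPP equations and [6] for environments that vary in space.

We use several known ideas. Subadditivity of barrier costs comes from [17], and positive association of the Brownian bridge is used as in [15]. Optimization over monotone tilts is familiar from the continuous random energy model [5] and from [16]. The effect of stretches of length $O(\log n)$ is of Erdős–Rényi type [8]. The counting argument of Section 7 is a multiscale second moment method in the spirit of [14].

### 1.3 Structure of the paper

Section 2 collects tools, and Section 3 explains the argument. In Section 4 we prove the main results, assuming several propositions. The upper and lower bounds on $M_n$ are proved in Sections 5 and 6, and exceptional times are counted in Section 7. Sections 8 to 10 contain the estimates on tilts and barriers.

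### 1.4 Notation

The constants $c,C>0$ are deterministic and may vary. By (A1) and (A2), $\kappa_k$ and each of its derivatives are bounded on $[0,\bar\vartheta]$ by constants. Since $\eta_k(0)\ge\log(1+\delta)$, we can fix $\underline\vartheta\in(0,\theta)$ with $\eta_k>0$ on $[0,\underline\vartheta]$.

Throughout, $N$ is a large power of two, $n\in[N,2N)$, and
$$\lambda:=\log N,\qquad k_0:=\lceil\lambda^{2/3}\rceil,\qquad\ell:=\lceil\lambda^{30}\rceil,\qquad L:=\lfloor N/\lambda^4\rfloor,\qquad n':=n-2\ell .$$
A quantity is *negligible* if it is at most $e^{-c\lambda^2}$ for large $N$.

## 2 Preliminaries: Barrier Costs and a Many-to-One Lemma

We say that we use *association* when we use that monotone events of the same direction are positively correlated. This holds for independent variables by Harris' inequality, and for Gaussian processes with nonnegative covariances by [21].

**Lemma 2.1.** (a) $Y_I(w)$ is nondecreasing in $w$ and in $I$, and $Y_{I\cup I'}\le Y_I+Y_{I'}$.

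(b) Let $I_1,\dots,I_k\subset(0,\infty)$ satisfy $\min I_{j+1}\ge e^g\max I_j$ with $g>0$, and set $r_g:=(1+e^{-g/2})/(1-e^{-g/2})$. For events $A_j\in\sigma(B_t:t\in I_j)$ we have $P[\bigcap A_j]\le\prod P[A_j]^{1/r_g}$. In particular, $\sum_jY_{I_j}\le r_gY_{\bigcup I_j}$.

(c) If $\varphi$ is absolutely continuous and $\varphi(0)=0$, then $\big|\sqrt{2Y_I(w+\varphi)}-\sqrt{2Y_I(w)}\big|\le\|\varphi'\|_{L^2}$.

*Proof.* Part (a) follows from association.

For (b) we use the following result of [7]. If the covariance matrix of a centered Gaussian vector $(G_1,\dots,G_k)$ of blocks is at most $r$ times its block diagonal part, then $E\prod F_j(G_j)\le\prod\|F_j(G_j)\|_r$ for $F_j\ge0$. By the Markov property, linear functionals of $B|_{I_i}$ and $B|_{I_j}$ have correlation at most $e^{-g|i-j|/2}$ in absolute value. So the hypothesis holds with $r=r_g$, and (b) follows by finite-dimensional approximation.

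For (c), the Cameron–Martin formula and Hölder's inequality give
$$Y_I(w+\varphi)\ge \frac{Y_I(w)}r-\frac{\|\varphi'\|_2^2}{2(r-1)}\qquad(r>1).$$
Optimize in $r$, and then exchange $w$ and $w+\varphi$. ∎

When we apply (c) to a function given on $I=[s,t]$, we extend it linearly to $[0,s]$. For example, a constant $y$ then has norm $|y|/\sqrt s$.

Given the environment, fix *tilts* $\vartheta_j\in[\underline\vartheta,\bar\vartheta]$. Under $Q$, let $X_1,X_2,\dots$ be independent with
$$E_QF(X_j)=\mathbb E_{\mathcal L}\sum_{x\in\Pi_j}e^{\vartheta_jx-\kappa_j(\vartheta_j)}F(x),$$
and let $(\mathcal G_k)$ be their filtration. The variables $\xi_j:=X_j-\kappa_j'(\vartheta_j)$ are centered, with variance at least $\delta$ and $E_Qe^{\delta|\xi_j|}\le C$. Set
$$T_k:=\sum_{j\le k}\big(\vartheta_jX_j-\kappa_j(\vartheta_j)\big)=\sum_{j\le k}\big(\vartheta_j\xi_j-\eta_j(\vartheta_j)\big).$$
Let $T(u)$ be the same function of the steps along the ancestral line of $u$. Unless we say otherwise, all tilts equal $\theta$, so that $T(u)=\theta V(u)-K_{|u|}$. The following standard lemma is proved by induction on $k$.

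**Lemma 2.2.** For $F\ge0$,
$$\mathbb E_{\mathcal L}\sum_{|u|=k}e^{T(u)}F(\text{steps of }u)=E_QF(X_1,\dots,X_k).$$
Moreover, $\sum_{|u|=k}e^{T(u)}$ is a martingale.

Finally, we use Sakhanenko's coupling [22]. Let $\zeta_1,\dots,\zeta_k$ be independent and centered, with $\chi E|\zeta_j|^3e^{\chi|\zeta_j|}\le E\zeta_j^2$ for some $\chi>0$. Put $v_i:=\sum_{j\le i}E\zeta_j^2$. Then there is a coupling with $B$ for which $\Delta:=\max_i|\sum_{j\le i}\zeta_j-B_{v_i}|$ satisfies $Ee^{c\chi\Delta}\le1+\chi\sqrt{v_k}$. This applies, with a fixed $\chi$, to $\pm\vartheta_j\xi_j$ under $Q$ and to $\pm\eta_j(\theta)$ under $\mathbb P$. In these cases
$$P[\Delta>x]\le C\sqrt k\,e^{-cx}.\tag{2.1}$$

## 3 Structure of the proof

We first locate $M_n$ up to $o(\log n)$, between two explicit functionals of the environment, under conditions which a.s. hold for *all* large $n$. The delay $K_n-\theta M_n$ consists of $\frac12\log n$ and of two terms for each end of the time interval $[0,n]$.

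The first term is a barrier cost $Y$. It collects the scales between a power of $\log n$ and $n$, on which the environment looks Brownian. The second term $D$ comes from the shorter scales. It is typically $o(\log n)$. At rare times, however, the environment has an atypical stretch of length of order $\log n$ next to time $n$. The leading particles then use tilts different from $\theta$, and $D$ is the resulting loss. This effect is not captured correctly by a barrier probability with a fixed tilt, which explains Corollary 1.7.

At the end containing $\mathcal L_1$ we have $Y+D\sim\gamma\log n$ almost surely. At the end containing $\mathcal L_n$, the two terms are independent, and $Y+D\approx x\log n$ has probability about $n^{-\mathcal I_q(x)}$. Two times at distance $d$ see independent environments on the scales below $d$. This gives enough independence to show that the first moment predicts the number of exceptional times correctly.

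## 4 Proof of Theorems 1.4 and 1.5

### 4.1 Bounds on $M_n$ in a fixed environment

A *word* is a sequence of $n$ reproduction laws satisfying (A1) and (A2). We index its letters by $1,\dots,n$ and use the notation above for the branching random walk that it defines.

**Definition 4.1.** For $0\le r\le n'$ set $S_r:=\sum_{j=\ell+1}^{\ell+r}\eta_j(\theta)$ and
$$w_{\rm start}(r):=-S_r/\sigma,\qquad w_{\rm end}(r):=(S_{n'}-S_{n'-r})/\sigma,$$
with linear interpolation. For $\bullet\in\{{\rm start},{\rm end}\}$ set $Y^+_\bullet:=Y_{[\lambda^{10},L]}(w_\bullet)$ and $Y^-_\bullet:=Y_{[\ell^5,L]}(w_\bullet)$. Further, set
$$D_{\rm start}:=\max_{0<\vartheta_1\le\dots\le\vartheta_\ell\le\theta}\ \sum_{j\le\ell}f_j(\vartheta_j),\qquad D_{\rm end}:=\max_{\theta\le\vartheta_{n-\ell+1}\le\dots\le\vartheta_n\le\bar\vartheta}\ \sum_{j>n-\ell}f_j(\vartheta_j),$$
$$\Gamma^\pm:=\lambda/2+Y^\pm_{\rm start}+Y^\pm_{\rm end}+D_{\rm start}+D_{\rm end}.$$
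All these terms are nonnegative. The word is *regular* if, for every interval $F$ of indices,

* **(R1)** $|\sum_F\eta_j(\theta)|+|\sum_F(\theta^2\kappa_j''(\theta)-\sigma^2)|\le\lambda\sqrt{|F|}$;
* **(R2)** $|\sum_F\eta_j(\theta)|\le\sqrt{|F|}\log\lambda$ if $|F|\ge L$;
* **(R3)** $\Gamma^+\le C_0\lambda$, where $C_0$ is a large constant fixed in Section 7.

In all statements about regular words, error terms are uniform in the word.

**Proposition 4.2.** For regular words, $\theta M_n-K_n\le-\Gamma^-+o(\lambda)$ with quenched probability $1-o(1)$.

Let $\Omega_N$ be the event that generation $k_0$ has at least $e^{c_1k_0}$ particles, all to the right of $-C_1k_0$. The population dominates a Galton–Watson process with one or two children, two having probability $\delta$. Also $\mathbb E_{\mathcal L}\sum_{|u|=k}e^{-\delta V(u)}\le e^{k/\delta}$. Thus, for suitable $c_1,C_1$, we have $\mathbb P_{\mathcal L}[\Omega_N]\to1$ uniformly, and in every environment $\Omega_N$ a.s. holds for all large $N$.

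**Proposition 4.3.** For regular words, $\theta M_n-K_n\ge-\Gamma^+-o(\lambda)$ on $\Omega_N$, outside an event of negligible quenched probability.

### 4.2 Exceptional times

We apply these bounds to the words $(\mathcal L_1,\dots,\mathcal L_n)$ and to their reversals. The end containing $\mathcal L_1$ is the *fixed end*, and its functionals are the same for all $n\in[N,2N)$. We write $w_n,Y_n^\pm,D_n$ for the functionals of the other end. For reversed words, read $\widehat q$ for $q$.

**Proposition 4.4.** The following holds $\mathbb P$-a.s.

(a) For large $N$ all these words are regular. At the fixed end, $Y^\pm=\gamma\lambda+o(\lambda)$ and $D=o(\lambda)$.

(b) Let $x>\gamma$, and choose either sign. The number of $n\in[N,2N)$ with $Y_n^\pm+D_n\ge x\lambda$ is $N^{1-\mathcal I_q(x)+o(1)}$ if $\mathcal I_q(x)<1$, and is eventually zero if $\mathcal I_q(x)>1$. For $0<x<\gamma$ the same holds with $Y_n^\pm+D_n\le x\lambda$.

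**Proposition 4.5.** Almost surely, $\limsup_n(\theta M_n-K_n)/\log n=-\gamma$.

*Proof of Theorem 1.4 assuming Propositions 4.2–4.4.* For all large $n$,
$$(Y_n^-+D_n)/\lambda-o(1)\le R_n-\tfrac12-\gamma\le(Y_n^++D_n)/\lambda+o(1).$$
Since $\mathcal I_q$ is continuous, the counts of Proposition 4.4(b) also hold for $R_n-\frac12-\gamma$. The function $\mathcal I_q$ is strictly monotone on each side of $\gamma$, so subtracting two such counts gives the count for an interval $U$. Summing over dyadic blocks yields (b).

By (b), each point of $\{\mathcal I_q<1\}$ is a limit point of $R_n-\frac12-\gamma$. No point outside $\{\mathcal I_q\le1\}$ is one, which proves (a). The proof for $\widehat R_n$ is identical. ∎

*Proof of Theorem 1.5 assuming Propositions 4.2–4.5.* Only the lower limit remains. By Proposition 4.4, for both signs,
$$\limsup_n\Gamma^\pm/\lambda=\tfrac12+\gamma+\gamma_+(q).$$
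Proposition 4.3 and the Borel–Cantelli lemma give the lower bound. For the upper bound, choose a sequence of times, depending on the environment, along which $\Gamma^-/\lambda$ tends to its upper limit. The events of Proposition 4.2 have probability tending to one along this sequence, so a.s. infinitely many of them occur. ∎

*Proof of Corollary 1.6.* Let $\mathcal L_k$ be the law at time one of binary branching Brownian motion with rate $a_k$. Then (A1)–(A3) hold. By McKean's representation [19], $u(n,x)$ is the probability that the maximum exceeds $x$ in the environment $(\mathcal L_n,\dots,\mathcal L_1)$. So the quantity in the corollary is $\widehat R_n$. ∎

### 4.3 Auxiliary estimates

The next three statements are proved in Sections 8 to 10.

**Lemma 4.6.** Let $(\vartheta_j)$ be a maximizer for $D_{\rm start}$ or $D_{\rm end}$, or for the same problem on a shorter interval of indices, and let $D$ be its value. Then $\vartheta_j\in[\underline\vartheta,\bar\vartheta]$, and
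$$\sum_j(1-\theta/\vartheta_j)\eta_j(\vartheta_j)=0,\qquad\sum_j(\vartheta_j-\theta)^2\le CD.$$
For every $k$, we have $\sum_{j\le k}\eta_j(\vartheta_j)\ge0$ in the start problem, and $\sum_{j>k}\eta_j(\vartheta_j)\le0$ in the end problem.

**Lemma 4.7.** (a) We have $q,\widehat q\in(0,\beta^{-2}]$. For $y>0$,
$$\mathbb P[D_{\rm end}\ge y\lambda]=N^{-qy+o(1)},\qquad\mathbb P[D_{\rm start}\ge y\lambda]=N^{-\widehat qy+o(1)}.$$
(b) Let $[s,t]\subset[\lambda^{10},L]$ with $\log(t/s)\sim\rho\lambda$, $\rho>0$. For $y>\gamma$,
$$\mathbb P[Y_{[s,t]}(w_\bullet)\ge y\rho\lambda]=N^{-\rho J(y)+o(1)}.$$
For $0<y<\gamma$ the same holds with the inequality reversed.

**Proposition 4.8.** Let $H_r:=T_{\ell+r}-T_\ell$, with tilt $\theta$. For regular words and $|z|\le\ell^2$,

(a) $Q[\max_{r\le L}H_r\le2\ell^2]\le e^{-Y^-_{\rm start}+o(\lambda)}$;

(b) $Q[\max_{r\le n'}H_r\le2\ell^2,\ H_{n'}\ge-2\ell^2]\le N^{-1/2}e^{-Y^-_{\rm start}-Y^-_{\rm end}+o(\lambda)}$;

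(c) $Q[\max_{r\le L}H_r\le2\sqrt\ell,\ H_L\ge-\sqrt N]\ge e^{-Y^+_{\rm start}-o(\lambda)}$;

(d) $Q[\max_{r\le n'}H_r\le(z\vee0)+2\sqrt\ell,\ |H_{n'}-z|\le2\lambda^2]\ge N^{-1/2}e^{-Y^+_{\rm start}-Y^+_{\rm end}-o(\lambda)}$.

## 5 Details for Proposition 4.2 – Upper Bound on $M_n$

For a set $\mathcal P$ of particles put $\|\mathcal P\|_\vartheta:=(\sum_{u\in\mathcal P}e^{\vartheta V(u)})^{1/\vartheta}$. This is nonincreasing in $\vartheta$.

**Lemma 5.1.** Let $\mathcal P_i$ be a set of particles of generation $i$, determined by the first $i$ generations, and let $\mathcal P_j$ be its descendants in generation $j$. Let $\underline\vartheta\le\vartheta_{i+1}\le\dots\le\vartheta_k\le\bar\vartheta$. With probability at least $1-e^{-c\sqrt\lambda}$,
$$\|\mathcal P_k\|_{\vartheta_k}^\theta\le\|\mathcal P_i\|_{\vartheta_{i+1}}^\theta\exp\Big(K_k-K_i-\sum_{j=i+1}^kf_j(\vartheta_j)+\sqrt\lambda\Big).$$

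*Proof.* By Jensen's inequality, the conditional mean of $\|\mathcal P_j\|_{\vartheta_j}^{\underline\vartheta}$ given the first $j-1$ generations is at most $e^{\underline\vartheta\kappa_j(\vartheta_j)/\vartheta_j}\|\mathcal P_{j-1}\|_{\vartheta_j}^{\underline\vartheta}$. Iterate this, using the monotonicity of the norms, and apply Markov's inequality. ∎

*Proof of Proposition 4.2.* Each of the following statements fails with negligible probability.

1. All particles satisfy $T(u)\le\lambda^2$. This follows from Doob's inequality.
2. All particles of generation $\ell$ satisfy $T(u)\ge-\ell^2$. This follows from $\kappa_j(-\delta)\le1/\delta$.
3. No particle of generation $n-\ell$ with $T<-\ell^2$ has a descendant in generation $n$ with $T\ge-\lambda^2$. By Lemma 2.2, the mean number of such descendants is at most $e^{\lambda^2}Q[T_n-T_{n-\ell}\ge\ell^2/2]\le e^{-c\ell^2}$.

Apply Lemma 5.1 to the root, with the maximizer of $D_{\rm start}$. Since $\vartheta_\ell\le\theta$, with probability $1-o(1)$,
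$$\sum_{|u|=\ell}e^{T(u)}\le e^{-D_{\rm start}+\sqrt\lambda}.$$
Let $\mathcal P$ be the set of particles of generation $n-\ell$ with $T\ge-\ell^2$. Under 1 and 2, the steps of each of them after time $\ell$ satisfy the event in Proposition 4.8(b). Condition on the first $\ell$ generations, and use Lemma 2.2 and Markov's inequality. With probability $1-o(1)$ we get
$$\sum_{u\in\mathcal P}e^{T(u)}\le e^{-\Gamma^-+D_{\rm end}+o(\lambda)}.$$
Now apply Lemma 5.1 to $\mathcal P$, with the maximizer of $D_{\rm end}$, whose tilts are at least $\theta$. With probability $1-o(1)$, all descendants of $\mathcal P$ in generation $n$ have $T\le-\Gamma^-+o(\lambda)$. By 3 and (R3), the same bound holds for the other particles. ∎

*Proof of the upper bound in Proposition 4.5.* Almost surely, 1 and 2 hold for all large $N$. Then every particle of generation $\ell+L\le N$ satisfies the event in Proposition 4.8(a). The sum of $e^{T(u)}$ over the particles satisfying that event has mean at most $N^{-\gamma+o(1)}$, by Proposition 4.4(a). By Doob's inequality, the probability that one of their descendants ever has $T\ge-(\gamma-\varepsilon)\lambda$ is at most $N^{-\varepsilon+o(1)}$. This is summable over powers of two. ∎

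## 6 Details for Proposition 4.3 – Lower Bound on $M_n$

### 6.1 Two lemmas

**Lemma 6.1.** Fix arbitrary tilts. Let $1\le\zeta\le N^2$ be a stopping time, and let $A\in\mathcal G_\zeta$ be an event on which $\max_{k\le\zeta}T_k\le\lambda$. The probability that the steps of some particle $u$ satisfy $A\cap\{\zeta=|u|\}$ is at least
$$\frac{Q[A]^2}{2\lambda^3E_Q\big[\mathbf 1_A\sum_{k=1}^\zeta e^{T_k}Q[A|\mathcal G_k]\big]+e^{-\lambda^2}}.$$

*Proof.* Let $Z$ be the sum of $e^{T(u)}$ over these particles, so that $\mathbb E_{\mathcal L}Z=Q[A]$. For $|v|=k$, the contribution of $v$ and its descendants has conditional mean
$$z(v)=e^{T(v)}Q[A,\ \zeta\ge k\,|\,\mathcal G_k],$$
where the conditional probability is evaluated at the steps of $v$.

No contributing particle is an ancestor of another. Decompose pairs according to their last common ancestor, and use $2z(v)z(v')\le z(v)^2+z(v')^2$ for siblings. This gives
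$$\mathbb E_{\mathcal L}Z^2\le2\,\mathbb E_{\mathcal L}\sum_{|v|\ge1}\nu(v)z(v)^2,$$
where $\nu(v)$ is the number of children of the parent of $v$. By Lemma 2.2, the terms with $\nu(v)\le\lambda^3$ give at most the first term of the denominator.

For the other terms we use $z(v)^2\le e^{\lambda+T(v)}$. Hölder's inequality, (A1) and (A2) give $\mathbb E_{\mathcal L}[\nu_j\mathbf 1_{\nu_j>\lambda^3}\sum_{x\in\Pi_j}e^{\vartheta_jx}]\le Ce^{-c\lambda^3}$. So these terms contribute at most $CN^2e^{\lambda-c\lambda^3}\le e^{-\lambda^2}$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 6.2.** Let $\ell/2\le k\le\ell$, and let $\Sigma_1,\dots,\Sigma_k$ be the partial sums of $k$ of the variables $\pm\vartheta_j\xi_j$, with distinct indices. For $d\in[3\sqrt\ell,5\sqrt\ell]$,
$$Q\big[\max_i\Sigma_i\le\lambda^{1/3},\ |\Sigma_k+d|\le\lambda^{1/3}\big]\ge c/\ell .$$

*Proof.* For $t$ of order $\ell$, the reflection principle gives $P[\max_{[0,t]}B\le1,\ |B_t+d|\le1]\ge c/\ell$. Now use (2.1) with $x=\lambda^{1/3}-1$. ∎

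### 6.2 Proof of Proposition 4.3

We work in the subtree of a particle of generation $k_0$, so all sums start at $j=k_0+1$.

*The tilts.* On $(k_0,\ell]$ we use a maximizer of the start problem on these indices. Its value satisfies $D'\le D_{\rm start}+Ck_0$. On $(\ell,n-\ell]$ we use $\theta$, and on $(n-\ell,n]$ we use a maximizer for $D_{\rm end}$. For each $j$,
$$\theta X_j-\kappa_j(\theta)=(T_j-T_{j-1})-f_j(\vartheta_j)+(1-\theta/\vartheta_j)\eta_j(\vartheta_j)+(\theta-\vartheta_j)\xi_j .$$
By Lemma 4.6, summation gives
$$\theta\sum_jX_j-(K_n-K_{k_0})=T_n-D'-D_{\rm end}+\sum_j(\theta-\vartheta_j)\xi_j.\tag{6.1}$$
The same lemma shows that
$$\alpha:=\sum_{k_0<j\le\ell}\eta_j(\vartheta_j)\quad\text{and}\quad\alpha':=-\sum_{j>n-\ell}\eta_j(\vartheta_j)$$
lie in $[0,C\ell]$, and that $\sum_j(\vartheta_j-\theta)^2\le C\lambda$. By the exponential Chebyshev inequality, on each of the two outer intervals the bound
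$$\Big|\sum(\theta-\vartheta_j)\xi_j\Big|\le\lambda^{2/3}\tag{6.2}$$
fails with probability at most $2e^{-c\lambda^{1/3}}=o(1/\ell)$.

*The first interval.* Let $A_1$ be the event of Lemma 6.2 for $(\vartheta_j\xi_j)_{k_0<j\le\ell}$ and $d=4\sqrt\ell$, intersected with (6.2). Then $Q[A_1]\ge c/\ell$. By Lemma 4.6, on $A_1$,
$$\max_{k\le\ell}T_k\le\lambda^{1/3},\qquad|T_\ell+\alpha+4\sqrt\ell|\le\lambda^{1/3}.\tag{6.3}$$

*The middle interval.* Define $h$ by requiring that $5\lambda^2e^{-h}$ is the right side of Proposition 4.8(d). Thus
$$h=\lambda/2+Y^+_{\rm start}+Y^+_{\rm end}+o(\lambda).$$
Apply that estimate with $z:=\alpha-\alpha'-h$, and note that $z\vee0\le\alpha$. By the pigeonhole principle there is $z'$ with $|z'-z|\le2\lambda^2$ such that
$$A_2:=\Big\{\max_{r\le n'}H_r\le\alpha+2\sqrt\ell,\ |H_{n'}-z'|\le1\Big\}$$
has $Q[A_2]\ge e^{-h}$.

*The last interval.* Let $A_3$ be the event of Lemma 6.2 for $-\vartheta_n\xi_n,\dots,-\vartheta_{n-\ell+1}\xi_{n-\ell+1}$ and $d=4\sqrt\ell+z-z'$, intersected with (6.2). Then $Q[A_3]\ge c/\ell$. By Lemma 4.6, on $A_3$,
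$$\max_{n-\ell\le k\le n}(T_k-T_n)\le\lambda^{1/3},\qquad|T_n-T_{n-\ell}-\alpha'-d|\le\lambda^{1/3}.$$

*The second moment.* The three events are independent. Let $A$ be their intersection, so that $Q[A]\ge c\ell^{-2}Q[A_2]$. Adding the three increments gives $T_n=-h+O(\lambda^{1/3})$ on $A$. Therefore, on $A$,
$$e^{T_k}Q[A|\mathcal G_k]\le\begin{cases}e^{\lambda^{1/3}}Q[A_2],&k\le\ell,\\ e^{-\sqrt\ell},&\ell<k\le n-\ell,\\ e^{-h+C\lambda^{1/3}},&k>n-\ell.\end{cases}\tag{6.4}$$
Since $h\le C\lambda$, the sum over $k$ is at most $e^{C\lambda^{1/3}}Q[A]$. By Lemma 6.1, with probability at least $e^{-C\lambda^{1/3}}$ the subtree contains a particle satisfying $A$.

*Cutting the tree.* On $\Omega_N$ there are at least $e^{c_1k_0}$ independent subtrees, so the probability that all of them fail is negligible. The first $k_0$ generations cost $O(k_0)=o(\lambda)$. By (6.1) and (6.2), a successful subtree gives $\theta M_n-K_n\ge-\Gamma^+-o(\lambda)$. ∎

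### 6.3 Proof of the lower bound in Proposition 4.5

Keep $A_1$ and the tilts on $(k_0,\ell]$, and use the tilt $\theta$ at all later times. Now let $A_2$ be the event in Proposition 4.8(c), and put $h:=-\log Q[A_2]$. By Proposition 4.4(a), $\mathbb P$-a.s. $h\le\gamma\lambda+o(\lambda)$ and $D'=o(\lambda)$.

Let $\zeta_1$ be the first $r>L$ with $H_r>\alpha+2\sqrt\ell$, and let $\zeta_2$ be the first $r>L$ with $H_r>\alpha+4\sqrt\ell-h$. Let $A_3$ be the event that $\zeta_2\le N\lambda$, that $\zeta_2-\zeta_1\le\ell^2$, and that the overshoot at time $\zeta_2$ is at most $\lambda^{1/3}$.

Fix $\mathcal L_1,\dots,\mathcal L_{\ell+L}$ such that $h\le2\gamma\lambda$, condition on $A_2$, and average over the rest of the environment. The later increments of $H$ are then i.i.d. and centered, with finite positive variance. The first two requirements ask this walk to rise by at most $2\sqrt N$ in time $N\lambda-L$, and by at most $2\sqrt\ell$ in time $\ell^2$. By Donsker's theorem and the tightness of overshoots, $A_3$ has probability $1-o(1)$. Hence $Q[A_3|A_2]\ge1/2$ with $\mathbb P$-probability $1-o(1)$.

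In that case, apply Lemma 6.1 to $A=A_1\cap A_2\cap A_3$, stopping in generation $\ell+(\zeta_2\wedge\lfloor N\lambda\rfloor)$. The bounds (6.4) hold again. The second line now covers $\ell<k<\ell+\zeta_1$, and the third covers the at most $\ell^2+1$ remaining times. At the stopping time, $T\ge-h-\lambda^{1/3}$.

Cut the tree as before, and use (6.1) without $D_{\rm end}$. With annealed probability $1-o(1)$, some $k\in[L,2N\lambda]$ satisfies $\theta M_k-K_k\ge-(\gamma+\varepsilon)\log k$. Almost surely this happens for infinitely many $N$. ∎

## 7 Proof of Proposition 4.4 – Counting Exceptional Times

### 7.1 Upper bounds and regularity

The variables $Y_n^+$ and $D_n$ depend on disjoint sets of letters. Splitting according to the value of $D_n/\lambda$ and using Lemma 4.7, we get
$$\mathbb P[Y_n^++D_n\ge x\lambda]\le N^{-\mathcal I_q(x)+o(1)}\qquad(x>\gamma).$$
Since $D_n\ge0$, we also have $\mathbb P[Y_n^-+D_n\le x\lambda]\le N^{-\mathcal I_q(x)+o(1)}$ for $x<\gamma$. Markov's inequality and the Borel–Cantelli lemma give the upper bounds in (b), including the case $\mathcal I_q(x)>1$. By monotonicity and continuity, it suffices here and below to treat countably many $x$.

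Lemma 4.7 and the Borel–Cantelli lemma also give the statement about the fixed end. Together with the upper bounds, this yields (R3) for large $C_0$.

By Hoeffding's inequality, (R1) fails for some $F\subset[1,2N]$ only with negligible probability. For (R2), apply the maximal form of that inequality to the intervals $[ir,(i+2)r]$, with $r\in[L,4N]$ a power of two and $ir\le2N$. There are $O(\lambda^4)$ of them. So (R2) fails with probability at most $C\lambda^4e^{-c\log^2\lambda}$, which is summable over powers of two. This proves (a).

### 7.2 Lower bounds

Let $\mathcal I_q(x)+\varepsilon<1$. Take a large integer $m$, and set $t_j:=N^{j/m}$ and $t:=\lceil t_{m-2}\rceil$. We define events $F_n$ and $F_{n,j}$, $0\le j<m-2$, as follows.

* If $x>\gamma$, choose $y>\gamma$ and $y'>0$ with $y+y'>x$ and $J(y)+qy'\le\mathcal I_q(x)+\varepsilon$. Set
$$F_n:=\{D_n\ge y'\lambda\},\qquad F_{n,j}:=\{Y_{[\ell^5t_j,\,t_{j+1}]}(w_n)\ge y\lambda/m\}.$$
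* If $x<\gamma$, choose $0<y<x$ with $J(y)\le\mathcal I_q(x)+\varepsilon$, and put $y':=0$. Set
$$F_n:=\{D_n\le\lambda/m\},\qquad F_{n,j}:=\{Y_{[t_j\vee\lambda^{10},\,t_{j+1}]}(w_n)\le y\lambda/m\}.$$

Let $A_n^i:=F_n\cap\bigcap_{j<i}F_{n,j}$ and $A_n:=A_n^{m-2}$. We claim that
$$\mathbb P[A_n^i]=N^{-qy'-J(y)i/m+o(1)}.\tag{7.1}$$
The event $F_n$ is independent of the $F_{n,j}$, and the $F_{n,j}$ are monotone in the same direction in the variables $\eta_k(\theta)$. Association and Lemma 4.7 give the lower bound. For the upper bound, note that $\bigcap_{j<i}F_{n,j}$ implies a single deviation. In the first case it implies $Y_{[\ell^5,t_i]}\ge(1-o(1))yi\lambda/m$, by Lemma 2.1(b). In the second it implies $Y_{[\lambda^{10},t_i]}\le yi\lambda/m$, by Lemma 2.1(a). Lemma 4.7 now gives (7.1).

Let $\mathcal N$ be the number of $n$ in a window of $t$ consecutive times for which $A_n$ occurs. Then $\mathbb E\mathcal N=N^{\mu+o(1)}$, where
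$$\mu:=(1-J(y))(1-2/m)-qy'$$
is positive for large $m$. The event $A_{n-d}$ depends only on letters up to $n-d$. Hence it is independent of $A_n^i$ when $d\ge\ell+\lceil t_i\rceil$. Since $J(y)<1$, we obtain
$$\mathbb E\mathcal N^2\le\mathbb E\mathcal N\Big(1+2\ell+2\sum_{i<m-2}t_{i+1}\mathbb P[A_n^i]\Big)\le(\mathbb E\mathcal N)^2N^{1/m+o(1)}.$$
By the Paley–Zygmund inequality, $\mathcal N\ge\mathbb E\mathcal N/2$ with probability at least $N^{-1/m-o(1)}$. The interval $[N,2N)$ contains $cN^{2/m}$ windows at mutual distance at least $2t$, and their counts are independent. So a.s. at least $N^{\mu-o(1)}$ of the events $A_n$ occur.

If $x>\gamma$ and $m$ is large, Lemma 2.1(b) shows that $A_n$ implies $Y_n^-+D_n\ge x\lambda$.

If $x<\gamma$, we also have to control the largest scales. We claim that a.s., for large $N$,
$$\max_{N\le n<2N}Y_{[t_{m-2},L]}(w_n)\le C\lambda/m,\tag{7.2}$$
with $C$ independent of $m$. Take a grid of times with spacing $\lfloor t/\lambda^4\rfloor$. It has $N^{2/m+o(1)}$ points. Lemma 4.7(b), with $\rho=2/m$ and a level at which $J>1$, gives (7.2) on the grid. By (R1), $w_n$ differs by at most $\sqrt t$ from the function at the nearest grid point. Lemma 2.1(a),(c) then gives (7.2) for all $n$. Thus, for large $m$, the event $A_n$ implies $Y_n^++D_n\le(y+C/m)\lambda\le x\lambda$.

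Letting $m\to\infty$ and $\varepsilon\to0$ completes the proof of Proposition 4.4. ∎

### 7.3 Proof of Corollary 1.7

The definition of $p_n$ in [15] gives $p_n\le Q[\max_{j\le n}T_j\le C,\ T_n\ge-C]$. Let $b$ be the largest value of $a_1$. Choose $k=\lceil\varepsilon\lambda\rceil$, with $\varepsilon>0$ so small that $\pi:=\mathbb P[a_1=b]^k\ge N^{-1/2}$. Call $n$ a *run time* if $a_{n-k+1}=\dots=a_n=b$.

Outside a negligible event, the event bounding $p_n$ implies two independent events: the one in Proposition 4.8(b), and $\{T_n-T_{n-k}\ge-2C\}$. At a run time, $T_n-T_{n-k}$ is normal with mean $-k(b-a)$ and variance $2ak$. Hence
$$-\log p_n\ge(\tfrac12+\gamma)\lambda+Y_n^-+\frac{k(b-a)^2}{4a}-o(\lambda).$$
On the other hand, $D_n\le k(\sqrt b-\sqrt a)^2+D_{n-k}$, where $D_{n-k}$ is defined with the same $\ell$. The constant
$$c_2:=\frac{(b-a)^2}{4a}-(\sqrt b-\sqrt a)^2$$
is positive. By Proposition 4.3, with quenched probability $1-o(1)$,
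$$\theta(M_n-m_n)\ge c_2k-(Y_n^+-Y_n^-+D_{n-k})-o(\lambda).$$
The bracket is independent of the event that $n$ is a run time. By Lemma 4.7, it exceeds $c_2k/2$ with probability at most $N^{-c}$. So a.s., for large $N$, this happens for at most $N^{1-c/2}\pi$ run times in $[N,2N)$. Among the multiples of $k$, run times occur independently, so a.s. there are eventually at least $N\pi/(4k)$ of them. Thus for every large $N$ some run time has bracket at most $c_2k/2$. ∎

## 8 Optimal Tilts – Proof of Lemmas 4.6 and 4.7(a)

Substitute $s=1-\theta/\vartheta$, and write $g_j(s):=f_j(\vartheta)$. Then
$$g_j(0)=0,\qquad g_j'(s)=\eta_j(\vartheta),\qquad g_j''(s)=-\vartheta^3\kappa_j''(\vartheta)/\theta .$$
In particular, $f_j$ increases on $(0,\underline\vartheta]$. So we may restrict to $[\underline\vartheta,\bar\vartheta]$, where $|g_j'|\le C$ and $g_j''\le-c$.

*Proof of Lemma 4.6.* No optimal tilt equals $\bar\vartheta$, since $\eta_j(\bar\vartheta)<0$. In the end problem we may therefore raise all $s_j$ with $j>k$ by a small common amount. In the start problem we may lower all $s_j$ with $j\le k$. This gives the two inequalities for partial sums.

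Let $F$ be a level set of $(s_j)$ with value $s\ne0$, and put $g_F:=\sum_{j\in F}g_j$. The value $s$ can be moved in both directions, so $g_F'(s)=0$. Strong concavity then gives $g_F(s)\ge c|F|s^2$. Summing these two facts over the level sets, the first with weight $s$, proves the lemma. ∎

*Proof of Lemma 4.7(a).* We treat $D_{\rm end}$. The proof for $D_{\rm start}$ is the same.

We have $|g_1(s)|\le C|s|$ and $\mathbb Eg_1(s)\le-cs^2$, so $q>0$. The expansion
$$\mathbb Ee^{pg_1(s)}=1+\tfrac12\sigma^2s^2p(p\beta^2-1)+O(|s|^3)$$
gives $q\le\beta^{-2}$. The supremum defining $q$ is attained.

For the upper bound, round the optimal $|s_j|$ down to the grid $\{0\}\cup\{(1+\varepsilon)^i/\ell:i\ge0\}$. This preserves monotonicity. By concavity of each $g_F$, the rounded sequence has value at least $(D_{\rm end}-C)/(1+\varepsilon)$. There are at most $(\ell+1)^{C\varepsilon^{-1}\log\ell}=N^{o(1)}$ monotone grid sequences. Each of them satisfies $\mathbb E\exp(q\sum_jg_j(s_j))\le1$. Markov's inequality and a union bound give the upper bound.

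For the lower bound, let $p>q$, and choose $\vartheta$ with $\mathbb Ee^{pf_1(\vartheta)}>1$. Since $\mathbb Ef_1(\vartheta)<0$, there is $p'\in(0,p)$ with $\mathbb Ee^{p'f_1(\vartheta)}=1$. Under the law with this density, $f_1(\vartheta)$ has a mean $\mu>0$. Use the tilt $\vartheta$ at the last $\lceil(y+\varepsilon)\lambda/\mu\rceil$ indices, and $\theta$ elsewhere. A change of measure and the law of large numbers give $\mathbb P[D_{\rm end}\ge y\lambda]\ge\frac12N^{-p(y+2\varepsilon)}$. ∎

*Proof of (1.1).* Here $f_1(\vartheta)=F(\vartheta,a_1)$ with $F(\vartheta,b)=(1-\theta/\vartheta)b-\theta(\vartheta-\theta)/2$. As $F$ is affine in $b$, convex duality gives
$$\log\mathbb Ee^{pf_1(\vartheta)}=\sup_b\{pF(\vartheta,b)-\Lambda^*(b)\}.$$
The maximum of $F(\cdot,b)$ is $(\sqrt b-\sqrt a)^2$, attained at $\sqrt{2b}$. Also $F\le0$ when $(\vartheta-\theta)(b-a)\le0$. Both formulas follow. ∎

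## 9 Large Deviations of the Barrier Cost

*Proof of Proposition 1.2.* By Lemma 2.1(a),(c) and the definition of $\gamma$, we have $Y_T/T\to\gamma$ a.s. By Lemma 2.1(c), $\sqrt{2Y_T}$ is a $\beta$-Lipschitz function of $W$ for the Cameron–Martin norm. Gaussian concentration [4] bounds the probability that it deviates from its median by more than $\beta z$ by $2e^{-z^2/2}$. So both probabilities in the proposition are at most
$$\exp\big(-T(\sqrt x-\sqrt\gamma)^2/\beta^2+o(T)\big).\tag{9.1}$$
Below we use that $Y_{[s,se^T]}(\beta W)$ has the law of $Y_T$ for every $s>0$.

*Lower tail.* Lemma 2.1(a) and association give
$$P[Y_{T+T'}\le xT+x'T']\ge P[Y_T\le xT]\,P[Y_{T'}\le x'T'].$$
For each $x>0$, the probability $P[Y_T\le xT]$ is bounded away from zero for $T\in[1,2]$, because $W$ may be very negative on $[1,e^2]$. By Fekete's lemma,
$$J_-(x):=-\lim_{T\to\infty}T^{-1}\log P[Y_T\le xT]$$
exists and is finite. The same inequality shows that $J_-$ is convex.

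*Upper tail.* Let $\underline J(x)\le\overline J(x)$ be the lower and upper limits of $-T^{-1}\log P[Y_T\ge xT]$. Both are nondecreasing. They are finite because $Y_T\ge(\beta W_1\vee0)^2/2$.

Let $\rho\in[0,1]$ and $x<\rho x_1+(1-\rho)x_2$. Choose $g$ large, and then $T_1,T_2$ much larger than $g$. Place in $[1,e^T]$ a total of $\lfloor\rho T/(T_1+g)\rfloor$ intervals of logarithmic length $T_1$ and $\lfloor(1-\rho)T/(T_2+g)\rfloor$ intervals of logarithmic length $T_2$, with logarithmic gaps $g$. Suppose that every interval of length $T_i$ has cost at least $x_iT_i$. Then $Y_T\ge xT$ for large $T$, by Lemma 2.1(b). Use association, and choose $T_1,T_2$ along the lower limits. This gives
$$\overline J(x)\le\rho\,\underline J(x_1)+(1-\rho)\underline J(x_2).$$
With $\rho=1$, this shows that $\underline J$ and $\overline J$ have the same left limits, which we call $J_+$. With general $\rho$, it shows that $J_+$ is convex, and hence continuous. Therefore $\underline J=\overline J=J_+$.

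*Properties of $J$.* The function $J_-$ vanishes on $[\gamma,\infty)$, and $J_+$ vanishes on $(0,\gamma]$. Put $J:=J_-+J_+$. By (9.1), $\gamma$ is its only zero.

The event that $W\le0$ on $[1,e^T]$ has probability $e^{-T/2+O(1)}$, and on it $Y_T\le T/2+O(1)$. Thus $J(1/2)\le1/2$.

Finally, let $T$ be an integer and suppose that $Y_T\le xT$. By Lemma 2.1(b), at least half of the points $e,e^2,\dots,e^T$ have cost at most $2r_1x$. At such a point $t$ we have $W_t\le-\psi(x)\sqrt t$, where $\psi(x)\to\infty$ as $x\to0$. By Lemma 2.1(b) applied to $W$, this has probability at most $2^TP[W_1\le-\psi(x)]^{T/(2r_1)}$. Hence $J(0+)=\infty$. ∎

*Proof of Lemma 4.7(b).* By (2.1), outside a negligible event we can couple so that $|w_\bullet-\beta W|\le\lambda^2$ on $[0,L]$. Since $s\ge\lambda^{10}$, Lemma 2.1(a),(c) shows that the two values of $\sqrt{2Y_{[s,t]}}$ differ by at most $\lambda^{-3}$. Now use Proposition 1.2 and the continuity of $J$. ∎

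## 10 Barrier Computations – Proof of Proposition 4.8

Set
$$\tau_r:=\sigma^{-2}\sum_{j=\ell+1}^{\ell+r}\theta^2\kappa_j''(\theta),\qquad\widetilde H_r:=\sigma B_{\tau_r}-S_r.$$
By (2.1), we may assume that $\max_r|H_r-\widetilde H_r|\le\lambda^2$ outside a negligible event. By (R3), negligible events do not affect any of the four bounds.

**Lemma 10.1.** For $\sqrt\ell\le y\le6\ell^2$,
$$e^{-Y^+_{\rm start}-o(\lambda)}\le P\Big[\max_{r\le L}\widetilde H_r\le y\Big]\le e^{-Y^-_{\rm start}+o(\lambda)}.$$
The same holds for $\widetilde H_{n'-r}-\widetilde H_{n'}$, with $Y^\pm_{\rm end}$.

*Proof.* After a reflection or a time reversal, both events take the form
$$\{B_{\tau_r}\ge w(r)-y/\sigma\text{ for }r=0,\dots,L\},$$
with $w=w_\bullet$ and, by (R1), $|\tau_r-r|\le C\lambda\sqrt r$. Let $\varphi(t):=\lambda^2(1+t)^{1/4}$. Outside a negligible event,
$$|B_{\tau_r}-B_t|+|w(r)-w(t)|\le\varphi(t)\qquad\text{for }r\le L,\ |t-r|\le1.$$
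So the event implies $B\ge w-y/\sigma-\varphi$ on $[\ell^5,L]$. Conversely, it is implied by $B\ge w+\varphi$ on $[\lambda^{10},L]$. Here the constraints for $r<\lambda^{10}$ fail only with negligible probability, because $y\ge\lambda^{15}$. Both shifts have bounded norm in Lemma 2.1(c). By (R3), they change the costs by $O(\sqrt\lambda)$. ∎

Parts (a) and (c) follow at once. For (c), note that $P[\widetilde H_L<-\sqrt N/2]$ is negligible by (R1) and the choice of $L$.

*Proof of (b).* The event implies
$$\max_{r\le L}\widetilde H_r\le3\ell^2,\qquad\max_{r\le L}(\widetilde H_{n'-r}-\widetilde H_{n'})\le6\ell^2,\qquad|\widetilde H_{n'}|\le3\ell^2 .$$
The first two events are independent, and Lemma 10.1 bounds them. Given the first $L$ and the last $L$ increments, the third has probability at most $C\ell^2/\sqrt N$. ∎

*Proof of (d).* Condition on $\widetilde H_{n'}=z''\in[z,z+1]$. Then $B$ is a bridge of length $\tau:=\tau_{n'}$ from $0$ to $x:=(z''+S_{n'})/\sigma$. By (R2), $x^2/\tau\le C\log^2\lambda$. So the density of $\widetilde H_{n'}$ at $z''$ is $N^{-1/2-o(1)}$.

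It suffices that $\widetilde H_r\le\sqrt\ell$ and $\widetilde H_{n'-r}-\widetilde H_{n'}\le\sqrt\ell$ for all $r\le n'/2$. Split each of these conditions into the ranges $r\le L$ and $L<r\le n'/2$. The four resulting events are decreasing functions of the bridge. By association, we may bound their probabilities separately.

First consider them without conditioning. The two events with $r\le L$ are covered by Lemma 10.1. By (R2), after a reflection or a time reversal, each of the other two contains an event of the form
$$\{B_t\ge C\sqrt t\log\lambda\text{ for all }t\in[cL,CN]\}.$$
Split this interval into $O(\log\lambda)$ dyadic pieces. By Lemma 2.1(a),(c), the event has probability at least $e^{-C\log^3\lambda}$.

It remains to pass to the bridge. By (R1), each of the four events depends only on $B$, or on its time reversal, up to a time $t\le2\tau/3$. On $[0,t]$, the density of the bridge with respect to Brownian motion is at least $\exp(-3(x^2+B_t^2)/\tau)$. Suppose that an event has Brownian probability $e^{-y}$. Intersecting it with $\{B_t^2\le2t(y+2)\}$ keeps at least half of this probability. So its bridge probability is at least
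$$\tfrac12\exp\big(-y-C\log^2\lambda-6(y+2)t/\tau\big).$$
For the events with $r\le L$ we have $y\le C\lambda$ and $t/\tau\le C\lambda^{-4}$. For the other two, $y\le C\log^3\lambda$. In all four cases the loss is $e^{-o(\lambda)}$. Multiplying the four bounds and integrating over $z''$ proves (d). ∎

## References

1. L. Addario-Berry, B. Reed. Minima in branching random walks. *Ann. Probab.* 37 (2009).
2. E. Aïdékon. Convergence in law of the minimum of a branching random walk. *Ann. Probab.* 41 (2013).
3. J. D. Biggins, A. E. Kyprianou. Measure change in multitype branching. *Adv. Appl. Probab.* 36 (2004).
4. C. Borell. The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30 (1975).
5. A. Bovier, I. Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004).
6. J. Černý, A. Drewitz. Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model. arXiv:1711.00852.
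7. W.-K. Chen, N. Dafnis, G. Paouris. Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280 (2015). arXiv:1306.2410.
8. P. Erdős, A. Rényi. On a new law of large numbers. *J. Analyse Math.* 23 (1970).
9. M. Fang. Tightness for maxima of generalized branching random walks. *J. Appl. Probab.* 49 (2012).
10. W. Hong, S. Liang. Convergence of the derivative martingale for the branching random walk in time-inhomogeneous random environment. arXiv:2306.15204.
11. W. Hou. Lower deviations for the maximum of a branching random walk in a random environment in time: quenched versus annealed. arXiv:2611.34031.
12. Y. Hu, Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. *Ann. Probab.* 37 (2009).
13. C. Huang, Q. Liu. Branching random walk with a random environment in time. arXiv:1407.7623.
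14. N. Kistler. Derrida's random energy models. *Lecture Notes in Math.* 2143 (2015).
15. X. Kriechbaum. Tightness for branching random walk in time-inhomogeneous random environment. arXiv:2205.11643.
16. B. Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. arXiv:1307.4496.
17. B. Mallein, P. Miłoś. Brownian motion and random walk above quenched random wall. *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018). arXiv:1507.08578.
18. B. Mallein, P. Miłoś. Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment. *Stochastic Process. Appl.* 129 (2019). arXiv:1507.08835.
19. H. P. McKean. Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov. *Comm. Pure Appl. Math.* 28 (1975).
20. G. Nadin, L. Rossi. Propagation phenomena for time heterogeneous KPP reaction–diffusion equations. *J. Math. Pures Appl.* 98 (2012).
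21. L. D. Pitt. Positively correlated normal variables are associated. *Ann. Probab.* 10 (1982).
22. A. I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* 3 (1984).
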